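\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{len}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Quantum automata compute rational functions of a coin's bias,\\ in square-root size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

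\begin{abstract}
Kindler and O'Donnell (2017) proved that the limiting acceptance probability of a quantum finite automaton depends continuously on the bias of the coin it reads. We determine which functions occur and, up to a constant factor, how many states each one needs. The nonconstant functions are the rational maps $f:(0,1)\to(0,1)$. If $f$ has degree~$n$ and $f(1-f)$ has $\nu$ zeros at the endpoints, the number of states is $\Theta(\nu+\sqrt n)$. The best case is exactly $\lceil\sqrt{n+1}\,\rceil$ and the worst case is exactly~$2n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite automaton that reads an endless sequence of tosses of a $p$-biased coin spends some limiting average fraction $f(p)$ of its time accepting. Aaronson and Drucker~\cite{AD11} asked whether a quantum automaton can use this to tell the fair coin from all others. Kindler and O'Donnell~\cite{KO17} showed that it cannot, because $f$ is always continuous on~$(0,1)$. Their theorem leads to three further questions:
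\begin{enumerate}
\item Which continuous functions $f$ actually occur?
\item How many states does a given $f$ require?
\item How fast must the number of states grow as a decision problem about $p$ approaches a discontinuous one?
\end{enumerate}

For classical automata the first question is well understood. Mossel and Peres~\cite{MP05} showed that deterministic halting automata produce exactly the rational maps $(0,1)\to(0,1)$ with rational coefficients. Morina et al.~\cite{MLNW22} handled real coefficients, using stationary distributions of Markov chains. The sizes of these automata cannot be bounded in terms of the degree. Indeed, a function of degree~$2$ can separate $p=\frac12$ from $p=\frac12+\eps$, and by a theorem of Hellman and Cover~\cite{HC70} this takes $\Omega(1/\eps)$ classical states.

Aaronson and Drucker separated the same two biases with one qubit. They also proved that the acceptance probability of a halting quantum automaton is rational, and they asked for a converse: can a rational function of degree~$n$ with values in $[0,1]$ be realized with $n$, or at least $\mathrm{poly}(n)$, states? Our main theorem answers the first two questions above, and theirs as well. We give it informally here and precisely as Theorem~\ref{thm:main}.

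\begin{theorem}\label{thm:informal}
A nonconstant function $f$ is the limiting acceptance probability of a quantum finite automaton if and only if it is rational and $0<f<1$ on $(0,1)$. The least number of states is then $\Theta(\nu+\sqrt n)$, where $n$ is the degree of $f$ and $\nu$ counts the zeros of $f(1-f)$ at $0$ and~$1$ with multiplicity. It never exceeds $2n$, and $2n$ is needed for some $f$ of each degree.
\end{theorem}

The realization is exact, and the implied constants are absolute. They do not depend on how steep $f$ is or on how close it comes to $0$ and~$1$. The theorem therefore converts degree bounds from rational approximation into tight state bounds. The following corollary answers the third question for two natural problems.

\begin{corollary}\label{cor:decide}
Let $0<\delta\le\frac13$.
\begin{enumerate}
\item[(a)] For $0<\eps\le\frac14$, the least number of states of a quantum automaton with $f(p)\le\delta$ for all $p\le\frac12-\eps$ and $f(p)\ge1-\delta$ for all $p\ge\frac12+\eps$ is
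\[
\Theta\Bigl(\sqrt{\log(1/\eps)\,\log(1/\delta)}\Bigr).
\]
\item[(b)] Any labeling of any $N$ biases in $(0,1)$ by ``accept'' and ``reject'' can be decided with error at most $\delta$ using $8\lceil\sqrt N\,\rceil$ states. If the labels alternate, at least $\sqrt N$ states are needed.
\end{enumerate}
\end{corollary}

Classically, problem~(a) requires $\Omega(1/\eps)$ states, and no function of $N$ alone bounds the cost of~(b).

Several ingredients come from earlier work. Rationality with a polynomial degree bound goes back to~\cite{AD11}, as does the use of a qubit as an analog counter. The observation that the enclosures of the automaton do not depend on $p$ is the key idea of~\cite{KO17}. Perturbing the depolarizing channel to fit $k^2-1$ linear coordinates into $k$ states is a device used by Lee, Lee and Kjos-Hanssen~\cite[Lemma~2.3]{LLK26}; see~\cite{CW26} for related quadratic savings in language recognition. What is new here is the exact realization in a number of states controlled by the degree, together with the lower bound~$\nu$ that completes the match. Our coins are classical throughout. This distinguishes the problem from the quantum Bernoulli factories of~\cite{DJR15}, whose inputs are coherent states.

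\section{Quantum automata and their limit functions}\label{sec:defs}

We use the model of~\cite{KO17}. A \emph{$d$-state quantum automaton} consists of a Hilbert space $\cH$ of dimension~$d$, an initial density operator $\rho_0$, two channels $\Phi_0,\Phi_1$, and an acceptance operator $0\preceq E\preceq I$. A channel is a completely positive, trace-preserving linear map. On reading the toss $b\in\{0,1\}$, where $1$ means heads, the automaton applies~$\Phi_b$. Outside the phrases ``$d$-state'' and ``number of states'', the word \emph{state} means a density operator.

\paragraph{Random inputs.} The tosses are independent, with heads probability $p\in(0,1)$. Put $q=1-p$. Whenever two maps or operators $Z_0,Z_1$ are indexed by the toss, we write $Z_p=pZ_1+qZ_0$. After $t$ tosses the automaton is thus in the state $\Phi_p^t(\rho_0)$.

\paragraph{Limiting acceptance.} We use the following standard facts~\cite[Ch.~6]{Wol12}. A channel $\Phi$ has spectral radius~$1$, and its eigenvalue $1$ has no nontrivial Jordan blocks. The limit $\Phi^\infty=\lim_{T\to\infty}\frac1T\sum_{t=1}^T\Phi^t$ exists, is a channel, and is the spectral projection onto the fixed points of~$\Phi$. The \emph{limit function} of the automaton is
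\[
f(p)=\tr\bigl(E\,\Phi_p^\infty(\rho_0)\bigr).
\]
A \emph{halting} automaton is the special case in which two absorbing basis vectors, Accept and Reject, are tested for after each step, and $E$ projects onto Accept. Then $f(p)$ is the probability of eventually accepting.

\paragraph{Admissible functions.} Constants in $[0,1]$ need only one state, so we set them aside. Call $f$ \emph{admissible} if it is a nonconstant real rational function with $0<f<1$ on $(0,1)$. Equivalently,
\begin{equation}\label{eq:AB}
f=\frac{A}{A+B}
\end{equation}
for coprime real polynomials $A,B$ that are positive on $(0,1)$ and not both constant. The degree of $f$ is $n=\max(\deg A,\deg B)$. Let $\nu$ be the total multiplicity of $0$ and $1$ as roots of $AB$, so that $0\le\nu\le2n$. Finally, let $Q(f)$ be the least $d$ for which $f$ is the limit function of a $d$-state quantum automaton.

We can now state the main theorem in full.

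\begin{theorem}\label{thm:main}
A nonconstant function on $(0,1)$ is the limit function of a quantum automaton if and only if it is admissible. Every admissible $f$ satisfies
\begin{equation}\label{eq:main}
\max\bigl\{\sqrt{n+1},\ \nu\bigr\}\ \le\ Q(f)\ \le\ \min\bigl\{2n,\ \nu+8\lceil\sqrt{n/2}\,\rceil\bigr\}.
\end{equation}
For each $n\ge1$, the minimum of $Q(f)$ over admissible functions of degree $n$ is $\lceil\sqrt{n+1}\,\rceil$, and the maximum is~$2n$. The bounds~\eqref{eq:main} also hold for halting automata, with $2$ added to the upper bound.
\end{theorem}

The continuity theorem of~\cite{KO17} is an immediate consequence. Note also that $Q(f)=\nu+O(\sqrt n)$, so $Q(f)$ is determined asymptotically whenever $\nu$ dominates $\sqrt n$. We do not determine the sharp constant at the other extreme. For the hardest functions with $\nu=0$, the theorem places the coefficient of $\sqrt n$ between $1$ and $4\sqrt2$.

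\section{Outline of the proof}\label{sec:outline}

The negative half of Theorem~\ref{thm:main} is the following statement, proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
If the limit function of a $d$-state automaton is nonconstant, then it is admissible, with $n\le d^2-1$ and $\nu\le d$.
\end{theorem}

For the positive half we treat $A$ and $B$ separately. Only their ratio matters, so we can afford to compute them at an extremely small scale. The next definition accordingly places no upper bound on the operators~$Y_b$.

\begin{definition}\label{def:meter}
A \emph{meter} consists of operators $Y_0,Y_1\succeq0$ and two channels of the form
\[
\Theta_b=\lambda\tr(\cdot)\,\sigma+(1-\lambda)\Gamma_b\qquad(b=0,1),
\]
where $0<\lambda<1$, $\sigma$ is a state, and $\Gamma_0,\Gamma_1$ are channels. Since $\id-(1-\lambda)\Gamma_p$ is invertible, $\Theta_p$ has exactly one fixed point of trace one, namely the state
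\begin{equation}\label{eq:meter}
X(p)=\lambda\sum_{t\ge0}(1-\lambda)^t\,\Gamma_p^t(\sigma).
\end{equation}
We say that the meter \emph{reads} the function $\tr(Y_pX(p))$. Its \emph{dimension} is that of its Hilbert space.
\end{definition}

We may always decrease $\lambda$ without changing $\Theta_b$, by absorbing part of the reset to $\sigma$ into~$\Gamma_b$. The two constructions we need are proved in Sections~\ref{sec:meters} and~\ref{sec:assembly}.

\begin{theorem}\label{thm:meters}
Let $k\ge1$ be an integer. There are meters that read:
\begin{enumerate}
\item[(a)] any polynomial of degree at most $1$ that is nonnegative on $[0,1]$, in dimension $1$;
\item[(b)] any polynomial $(p-r)^2+\delta$ with $r\in\mathbb R$ and $\delta>0$, in dimension $2$;
\item[(c)] any polynomial of degree at most $2k^2$ that is positive on $[0,1]$, in dimension $4k$.
\end{enumerate}
Moreover, if $n\le k^2-1$ and $\gamma>0$ is small enough, then $\frac12+\gamma p^n$ is the limit function of a $k$-state automaton.
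\end{theorem}

\begin{theorem}\label{thm:assembly}
Let $A$ and $B$ be positive on $(0,1)$. Suppose each is a product of the readings of one or more meters, and that the dimensions of all these meters sum to~$d$. Then $A/(A+B)$ is the limit function of a $d$-state automaton, and also of a halting automaton with $d+2$ states.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity and the lower bounds are Theorem~\ref{thm:lower}. Now let $f$ be admissible, written as in~\eqref{eq:AB}. We factor $A$ and $B$ in two ways and apply Theorem~\ref{thm:assembly} each time.

First factor completely over $\mathbb R$. No real root lies in $(0,1)$, so every linear factor can be taken positive there. By parts (a) and (b) of Theorem~\ref{thm:meters}, the meters for $A$ have total dimension $\max(1,\deg A)\le n$. The same holds for $B$, and so $Q(f)\le2n$.

Alternatively, split off only the $\nu$ factors $p$ and $q$, at a cost of one dimension each. What remains of $A$ and of $B$ is positive on $[0,1]$. Part (c) with $k=\lceil\sqrt{n/2}\,\rceil$ then gives $Q(f)\le\nu+8k$.

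For the extreme cases, $p^n/(p^n+q^n)$ has $\nu=2n$ and therefore needs exactly $2n$ states. The function $\frac12+\gamma p^n$, with $\gamma$ small, needs exactly $\lceil\sqrt{n+1}\,\rceil$.
\end{proof}

\subsection{Intuition for Theorems~\ref{thm:lower} and~\ref{thm:meters}}

The classical constructions write $A$ and $B$ as nonnegative combinations of the monomials $p^iq^j$. For a polynomial that nearly vanishes inside $(0,1)$, such as $(p-\frac12)^2+\delta$, this forces $i+j$ to be very large. Sums of squares avoid the loss: a polynomial positive on $[0,1]$ equals $pP_1^2+qP_0^2+\delta$, where $P_0$ and $P_1$ have half its degree.

It therefore suffices to compute a polynomial $P$, signs included, and then square it. A $k$-dimensional density operator has $k^2-1$ real coordinates, enough to carry that many powers of $p$ as tiny deviations from the maximally mixed state. Measuring it gives a random sign whose mean is a tiny multiple of~$P$. A qubit then averages many such signs in its off-diagonal entry, and the square of the mean appears on its diagonal. However faint the signal is, one qubit suffices.

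The endpoints are different. To make acceptance as rare as $p^a$ when $p\to0$, the automaton must wait for $a$ heads. Here the count is governed by chains of subspaces of $\cH$, whose length is at most $d$ rather than $d^2$. This is the source of the term~$\nu$.

\subsection{Deducing Corollary~\ref{cor:decide}}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
For (a), both degree estimates follow Newman's method~\cite{New64}. Put $x=2p-1$.

For the upper bound, let $J=\lceil\log_2(1/\eps)\rceil$ and $H(x)=\prod_{j=0}^J(2^{-j}+x)$. If $2\eps\le x\le1$, then $x\le2^{-j}\le2x$ for some $j\le J$. That factor contributes at most $\frac13$ to $|H(-x)/H(x)|$, and the others contribute at most~$1$. With $m=\lceil\log(2/\delta)\rceil$, the function
\[
f=\frac\delta2+(1-\delta)\,\frac{H(x)^{2m}}{H(x)^{2m}+H(-x)^{2m}}
\]
therefore has error at most $\delta/2+9^{-m}\le\delta$. It has $\nu=0$ and degree at most $2m(J+1)$, so Theorem~\ref{thm:main} applies.

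For the lower bound, regard $R=f/(1-f)$ as a function of~$x$. It has at most $2n$ finite zeros and poles in total, and $\log(R(x)/R(-x))\ge2\log\frac{1-\delta}\delta$ for $2\eps\le x<1$. For any complex $z$, discarding the imaginary part and rescaling gives
\[
\int_0^\infty\left|\log\left|\frac{x+z}{x-z}\right|\right|\frac{dx}x\ \le\ \int_0^\infty\log\left|\frac{x+1}{x-1}\right|\frac{dx}x\ =\ \frac{\pi^2}2 .
\]
Integrating against $dx/x$ over $[2\eps,1)$ thus yields $2\log\frac{1-\delta}\delta\,\log\frac1{2\eps}\le\pi^2n<\pi^2d^2$.

For (b), let $A$ be the product of $(p-r)^2$ over the rejected biases $r$, and $B$ the same product over the accepted ones. Then $\delta+(1-2\delta)A/(A+B)$ has $\nu=0$ and degree at most $2N$, giving the upper bound. If the labels alternate, any valid $f-\frac12$ has at least $N-1$ zeros, so $d^2-1\ge N-1$.
\end{proof}

\section{Building meters: proof of Theorem~\ref{thm:meters}}\label{sec:meters}

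We begin with the register that holds the powers of~$p$.

\begin{lemma}\label{lem:register}
On $\mathbb C^k$ there are channels $\Delta_0,\Delta_1$ such that $\frac12\tr(\cdot)I/k+\frac12\Delta_p$ has a unique invariant state $\omega(p)$, and every real polynomial of degree at most $k^2-1$ equals $\tr(O\omega(p))$ for some Hermitian~$O$.
\end{lemma}

\begin{proof}
Let $G_0=I/k$, and let $G_1,\dots,G_{k^2-1}$ be a basis of the traceless Hermitian matrices. Define a linear map $S$ by $S(G_j)=G_{j+1}$, with $G_{k^2}=0$, and put
\[
\Delta_b=\tr(\cdot)\,G_0+2\eta b\,S .
\]
These maps preserve trace and Hermiticity. The first summand has a positive definite Choi matrix, so they are channels when $\eta>0$ is small. The operator
\[
\omega(p)=\sum_{j=0}^{k^2-1}(\eta p)^jG_j
\]
satisfies $\eta p\,S(\omega(p))=\omega(p)-G_0$. Equivalently,
\begin{equation}\label{eq:omega}
\omega(p)=\tfrac12G_0+\tfrac12\Delta_p(\omega(p)).
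\end{equation}
As in Definition~\ref{def:meter}, it is the unique invariant state. Since the $G_j$ form a basis, the numbers $\tr(OG_j)$ can be prescribed freely.
\end{proof}

Choose $O$ with $\tr(O\omega(p))=p^n$ and take $E=\frac12I+\gamma O$. This proves the last sentence of Theorem~\ref{thm:meters}.

The next lemma provides the squaring qubit. It starts from the rotating counter of~\cite{AD11}, whose stationary population is not a polynomial in the bias because the population feeds back into the off-diagonal entry. We cancel this feedback exactly by an occasional measurement.

\begin{lemma}\label{lem:square}
For every $\delta>0$ there are qubit channels $\Lambda_{+1},\Lambda_{-1}$ and an operator $Y\succeq0$ with the following properties. Both channels reset to $\ket0$ with the same positive probability. For each $m\in[-1,1]$, the unique invariant state $U(m)$ of
\[
\Lambda_m=\tfrac{1+m}2\Lambda_{+1}+\tfrac{1-m}2\Lambda_{-1}
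\]
satisfies $\tr(YU(m))=m^2+\delta$.
\end{lemma}

\begin{proof}
Let $c=\cos\theta$ and $s=\sin\theta$ for a small $\theta>0$, and let $\xi=\pm1$. We mix three channels:
\begin{itemize}
\item $\mathsf{Rot}_\xi$ conjugates by $\left(\begin{smallmatrix}c&-\xi s\\ \xi s&c\end{smallmatrix}\right)$.
\item $\mathsf{Meas}_\xi$ measures in the standard basis. It prepares $\ket0$ on outcome $0$, and $(\ket0+\xi\ket1)/\sqrt2$ on outcome~$1$.
\item $\mathsf{Reset}$ prepares $\ket0$.
\end{itemize}
Write $(u,v)$ for the real matrix $\left(\begin{smallmatrix}1-v&u\\u&v\end{smallmatrix}\right)$. Then $\mathsf{Reset}(u,v)=(0,0)$, and
\begin{align*}
\mathsf{Rot}_\xi(u,v)&=\bigl((c^2-s^2)u+\xi cs(1-2v),\ \ s^2+(c^2-s^2)v+2\xi cs\,u\bigr),\\
\mathsf{Meas}_\xi(u,v)&=(\xi v/2,\ v/2).
\end{align*}
Set $\Lambda_\xi=(\mathsf{Rot}_\xi+4cs\,\mathsf{Meas}_\xi+s\,\mathsf{Reset})/Z$, where $Z=1+4cs+s$. The terms in $\xi v$ cancel, so the fixed-point equations for $\Lambda_m$ are
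\[
Zu=(c^2-s^2)u+cs\,m,\qquad Zv=s^2+(c^2-s^2+2cs)v+2cs\,mu .
\]
Their solution is $u=cm/(4c+2s+1)$ and $v=\alpha m^2+\beta$, where
\[
\alpha=\frac{2c^2}{(4c+2s+1)(2c+2s+1)},\qquad \beta=\frac{s}{2c+2s+1}.
\]
Because of the reset, this trace-one fixed point is the unique invariant state. As $\theta\to0$ we have $\alpha\to\frac2{15}$ and $\beta\to0$. Fix $\theta$ with $\beta/\alpha\le\delta$, and take $Y=\alpha^{-1}\proj1+(\delta-\beta/\alpha)I$.
\end{proof}

We now feed the register into the qubit.

\begin{lemma}\label{lem:P2}
Let $P$ be a real polynomial of degree at most $k^2$, and let $\delta>0$. Then $P^2+\delta$ is read by a meter of dimension $2k$ with $Y_0=Y_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:register}, $P(p)=P(0)+p\tr(O\omega(p))$ for some Hermitian~$O$. Put $O_b=\gamma(P(0)I+bO)$, with $\gamma>0$ small enough that $\|O_0\|,\|O_1\|\le1$. Then
\[
m:=\tr(O_p\,\omega(p))=\gamma P(p)\in[-1,1].
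\]
Take $\Lambda_{\pm1}$ and $Y$ from Lemma~\ref{lem:square}, applied with $\gamma^2\delta$ in place of~$\delta$. On $\mathbb C^2\otimes\mathbb C^k$ define
\[
\Theta_b=\tfrac12\,\id\otimes\Delta_b+\tfrac12\sum_{\xi=\pm1}\Lambda_\xi\otimes M_{b,\xi},
\qquad M_{b,\xi}(X)=\tr\Bigl(\frac{I+\xi O_b}2\,X\Bigr)\,G_0 .
\]
The second term measures the register, resets it, and passes the outcome to the qubit. The maps $\Theta_b$ are channels, and both reset to $\proj0\otimes G_0$ with the same positive probability. So they have the form required of a meter. By~\eqref{eq:omega},
\[
\Theta_p\bigl(U(m)\otimes\omega(p)\bigr)=\tfrac12\,U(m)\otimes\Delta_p(\omega(p))+\tfrac12\,\Lambda_m(U(m))\otimes G_0=U(m)\otimes\omega(p).
\]
With $Y_0=Y_1=\gamma^{-2}\,Y\otimes I$, the meter reads $\gamma^{-2}(m^2+\gamma^2\delta)=P^2+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meters}]
For (a), let the scalar $Y_b$ be the value of the polynomial at~$b$. Part (b) is Lemma~\ref{lem:P2} with $k=1$.

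For (c) we use the Markov--Luk\'acs theorem~\cite[Theorem~1.21.1]{Sze75}: a polynomial of degree at most $2K+1$ that is nonnegative on $[0,1]$ equals $pP_1^2+qP_0^2$, for real polynomials $P_0,P_1$ of degree at most~$K$. (The cited form has degree exactly $2K+1$. For smaller degrees, add a vanishing positive multiple of $p^{2K+1}$ and pass to a convergent subsequence.) If $A$ is the given polynomial and $\delta=\min_{[0,1]}A>0$, applying this to $A-\delta$ gives
\[
A=q\,(P_0^2+\delta)+p\,(P_1^2+\delta),\qquad \deg P_0,\deg P_1\le k^2 .
\]
For $i=0,1$, Lemma~\ref{lem:P2} gives a meter for $P_i^2+\delta$, with data $\sigma^{(i)},\Gamma_b^{(i)},Y^{(i)}$ and invariant state $X^{(i)}(p)$. We may assume that the two meters have the same~$\lambda$. On the direct sum of their spaces, let $\sigma=\frac12(\sigma^{(0)}\oplus\sigma^{(1)})$. Let $\Gamma_b$ measure which summand $i$ is occupied and then apply $\Gamma_b^{(i)}$. By~\eqref{eq:meter}, the invariant state is $\frac12(X^{(0)}(p)\oplus X^{(1)}(p))$. With $Y_0=2Y^{(0)}\oplus0$ and $Y_1=0\oplus2Y^{(1)}$, this meter reads~$A$.
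\end{proof}

\section{Taking ratios: proof of Theorem~\ref{thm:assembly}}\label{sec:assembly}

Rescale the meters so that $Y_b\preceq I$ in each. After further scaling down, the two products of readings are $cA$ and $cB$ for one constant $c>0$.

The halting automaton is a rejection sampler, as in~\cite{MP05}. Each meter simulates a coin as follows. Start in $\sigma$. On each toss $b$, apply $\Gamma_b$ with probability $1-\lambda$; otherwise stop, measure $\{Y_b,I-Y_b\}$, and call the first outcome a success. By~\eqref{eq:meter}, the success probability is the reading. The automaton picks $A$ or $B$ uniformly at random and runs the corresponding meters in turn. If all succeed, it accepts in the case of $A$ and rejects in the case of~$B$. At the first failure it starts over. It accepts with probability $A/(A+B)$, and it acts on the direct sum of the meters' spaces and two halting states.

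To reach the exact optimum $2n$ we must dispense with those two states. We do so by a regeneration argument, in the spirit of Nummelin's splitting~\cite{Num78}.

\begin{definition}
A \emph{clock} is a pair of channels $\Phi_b=\Psi_b+\tr(Y_b\,\cdot)\,\tau$, where $\Psi_b$ is completely positive, $Y_b\succeq0$, and $\tau$ is a state, such that $\Phi_p$ has a unique invariant state $X(p)$ for each $p\in(0,1)$. The second summand is the \emph{tick}, and $\tr(Y_pX(p))$ is the \emph{rate}.
\end{definition}

A clock's rate can be scaled down by moving part of the tick into $\Psi_b$. A meter with $Y_b\preceq I$ and reading $g$ is a clock of rate $\lambda g$, with tick $\lambda\tr(Y_b\,\cdot)\,\sigma$.

Below, $(X,X')$ denotes a block-diagonal operator on a direct sum. Every channel that we define on a direct sum begins by discarding the off-diagonal blocks.

\begin{lemma}\label{lem:product}
Given a clock of rate $g$ and a meter reading $g'$, there is a clock on the direct sum of their spaces whose rate is a positive constant times $gg'$.
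\end{lemma}

\begin{proof}
Let the clock have data $\Phi_b,\Psi_b,Y_b,\tau,X(p)$. Let the meter have data $\lambda,\sigma,\Gamma_b,Y_b',X'(p)$, where we may assume $Y_b'\preceq I$. The meter's space will stand in for the state $\tau$ just after a tick. Put $L=X+\tr(X')\tau$, and define the channels
\[
\widehat\Phi_b(X,X')=(1-\lambda)\bigl(X,\ \Gamma_b(X')\bigr)+\frac\lambda2\,(L,\ 0)+\frac\lambda2\bigl(\Psi_b(L),\ \tr(Y_bL)\,\sigma\bigr).
\]
One step replaces $L$ by $(1-\frac\lambda2)L+\frac\lambda2\Phi_b(L)$. Hence any invariant state $(X,X')$ of $\widehat\Phi_p$ has $L=X(p)$. Its second block then satisfies
\[
X'=(1-\lambda)\Gamma_p(X')+\tfrac\lambda2\,g(p)\,\sigma,
\]
so $X'=\frac12g(p)X'(p)$ by~\eqref{eq:meter}. This determines $X$ too, and so the invariant state is unique.

Designate $\frac\lambda2\tr(Y_b'X')\,(\tau,0)$ as the new tick. Subtracting it from the middle term of $\widehat\Phi_b$ leaves a completely positive map, because $Y_b'\preceq I$. The rate is $\frac\lambda4gg'$.
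\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assembly}]
The halting case was done above. Applying Lemma~\ref{lem:product} repeatedly and rescaling, we obtain clocks $(\Psi_b,Y_b,\tau)$ and $(\Psi_b',Y_b',\tau')$ of total dimension $d$, with rates $cA$ and $cB$ for some $c>0$. Let a tick of either clock hand control to the other:
\[
(X,X')\ \longmapsto\ \bigl(\Psi_b(X)+\tr(Y_b'X')\,\tau,\ \ \Psi_b'(X')+\tr(Y_bX)\,\tau'\bigr).
\]
These maps are channels. Let $(X,X')$ be any invariant state at bias~$p$. Taking the trace of the first block gives $\tr(Y_pX)=\tr(Y_p'X')$. Each block is therefore a fixed point of its own clock, and so is a multiple of that clock's invariant state. The same equality now reads $\tr(X)\,A(p)=\tr(X')\,B(p)$, whence $\tr(X')=A/(A+B)$. Take $E$ to be the projection onto the second summand, with any initial state.
\end{proof}

\section{The lower bounds: proof of Theorem~\ref{thm:lower}}\label{sec:lower}

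Fix Kraus operators for $\Phi_1$ and $\Phi_0$, and call them \emph{heads operators} and \emph{tails operators}. Multiplied by $\sqrt p$ and $\sqrt q$ respectively, they form a set of Kraus operators for $\Phi_p$. An \emph{enclosure} is a subspace invariant under all of them, and it is \emph{minimal} if it is nonzero and contains no smaller nonzero enclosure. These notions do not involve~$p$.

Restricting to the smallest enclosure that contains the support of $\rho_0$ does not change $f$ or increase~$d$. So we assume that this enclosure is~$\cH$. Let $\cV$ be the span of all minimal enclosures. We write $T_\cU$ for the compression of an operator $T$ to a subspace $\cU$, and $\Phi^*$ for the adjoint of~$\Phi$.

The first lemma is known; see~\cite{BN12,CP16} and~\cite[Ch.~6]{Wol12}. We include its short proof.

\begin{lemma}\label{lem:structure}
Let $p\in(0,1)$.
\begin{enumerate}
\item[(a)] Every minimal enclosure is the support of an invariant state of $\Phi_p$. Every fixed point of $\Phi_p$ is supported on~$\cV$.
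\item[(b)] The adjoint of the restriction of $\Phi_p$ to $\cV$ fixes exactly the operators that commute with $K_\cV$ for every heads or tails operator~$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
An invariant state $\rho$ dominates a positive multiple of each $K\rho K^\dagger$, so its support is an enclosure. Applying $\Phi_p^\infty$ to a state on a minimal enclosure thus gives an invariant state with exactly that support. An average of finitely many such states has support~$\cV$.

Now let $\rho$ be any invariant state, with support $\cU$. Let $\Phi$ be the restriction of $\Phi_p$ to $\cU$, with Kraus operators $L_i$. If $F$ is Hermitian and $\Phi^*(F)=F$, then
\[
\sum_i[F,L_i]^\dagger[F,L_i]=\Phi^*(F^2)-F^2 .
\]
The right side has trace zero against $\rho$, which is positive definite on~$\cU$. Hence $F$ commutes with every $L_i$. The converse is immediate, and the fixed points of $\Phi^*$ are spanned by Hermitian ones. Taking $\cU=\cV$ proves~(b).

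Next let $\Pi$ project onto an enclosure inside $\cU$. The operator $\Phi^*(I-\Pi)$ lies between $0$ and $I$ and annihilates the range of~$\Pi$, so $\Phi^*(I-\Pi)\preceq I-\Pi$. Taking the trace against $\rho$ shows that equality holds. Thus $\Pi$ commutes with the $L_i$, and the orthogonal complement of the enclosure in $\cU$ is also an enclosure. By induction $\cU$ is a sum of minimal enclosures, so $\cU\subseteq\cV$. Finally, states span all operators, so their images under $\Phi_p^\infty$ span the fixed points.
\end{proof}

\begin{lemma}\label{lem:rational}
On $(0,1)$, $f$ is a rational function of degree at most $d^2-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:structure}, the fixed space of $\Phi_p$ has the same dimension $\mu\ge1$ as the commutant of the operators $K_\cV$. In particular $\mu$ does not depend on $p$, which is the main technical theorem of~\cite{KO17}. As the eigenvalue $1$ has no nontrivial Jordan blocks,
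\[
\det(z\,\id-\Phi_p)=(z-1)^\mu\chi(z,p),
\]
where $\chi$ is a polynomial of total degree at most $d^2-\mu$ and $\chi(1,p)\ne0$ on $(0,1)$. The map $\chi(\Phi_p,p)$ acts as the scalar $\chi(1,p)$ on the fixed points. By Cayley--Hamilton it vanishes on the other generalized eigenspaces. Hence $\Phi_p^\infty=\chi(\Phi_p,p)/\chi(1,p)$, and both numerator and denominator have degree at most $d^2-\mu$ in~$p$.
\end{proof}

It remains to bound $f$ and $1-f$ from below. We count separately the tosses needed to reach a minimal enclosure and those needed inside it. For an enclosure $\cU$, let $\len\cU$ be the largest number of steps in a strictly increasing chain of enclosures from $\{0\}$ to~$\cU$. Put $\ell=\len\cV$.

\begin{lemma}\label{lem:reach}
There are $c>0$ and integers $i,j\ge0$ with $i+j\le d-\dim\cV+\ell-1$ such that
\[
\tr(F\rho_0)\ge c\,p^iq^j\tr F
\]
for all $p\in(0,1)$ and all $F\succeq0$ with $\Phi_p^*(F)=F$.
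\end{lemma}

\begin{proof}
Let $\cX_{i,j}$ be the set of vectors $x$ for which there is a constant $C_x$ such that
\[
\langle x,Fx\rangle\le C_x\,p^{-i}q^{-j}\tr(F\rho_0)
\]
for all such pairs $(p,F)$. Since $F\succeq0$, these sets are subspaces. They increase with $i$ and $j$, and $\cX_{0,0}$ contains the support of~$\rho_0$.

A heads operator $K$ satisfies $pK^\dagger FK\preceq F$, so it maps $\cX_{i,j}$ into $\cX_{i+1,j}$. Likewise a tails operator maps $\cX_{i,j}$ into $\cX_{i,j+1}$. If $\cX_{i,j}\ne\cH$, then $\cX_{i,j}$ is not an enclosure, so one of these two subspaces is strictly larger.

Inside $\cV$ there is no such loss. The compression $F_\cV$ is fixed by the adjoint of the restricted channel, so it commutes with each $K_\cV$ by Lemma~\ref{lem:structure}(b). As $\|K\|\le1$, every $x\in\cV$ satisfies
\[
\langle Kx,FKx\rangle=\|K_\cV F_\cV^{1/2}x\|^2\le\langle x,Fx\rangle .
\]
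Therefore $\cX_{i,j}\cap\cV$ is an enclosure, and we may assign to $\cX=\cX_{i,j}$ the integer
\[
r(\cX)=\dim(\cX+\cV)-\dim\cV+\len(\cX\cap\cV).
\]
Strictly enlarging $\cX$ strictly enlarges $\cX+\cV$ or $\cX\cap\cV$, and so increases~$r$. We have $r(\cX_{0,0})\ge1$ and $r(\cH)=d-\dim\cV+\ell$. Thus $\cX_{i,j}=\cH$ for some $i,j$ in the stated range. Summing over an orthonormal basis finishes the proof.
\end{proof}

\begin{lemma}\label{lem:inside}
Let $\cW$ be a minimal enclosure, and let $T\succeq0$ have $T_\cW\ne0$. There are $c>0$ and integers $i',j'\ge0$ with $i'+j'\le\dim\cW-\rank T_\cW$ such that
\[
\tr(T\tau)\ge c\,p^{i'}q^{j'}
\]
for all $p\in(0,1)$ and all invariant states $\tau$ of $\Phi_p$ supported on~$\cW$.
\end{lemma}

\begin{proof}
Let $\cY_{i,j}$ be the subspace of those $x\in\cW$ for which there is a constant $C_x$ such that $\langle x,\tau x\rangle\le C_x\,p^{-i}q^{-j}\tr(T\tau)$ for all such pairs $(p,\tau)$. Then $\cY_{0,0}$ contains the range of~$T_\cW$. For a heads operator $K$ we have $pK\tau K^\dagger\preceq\tau$, so $K_\cW^\dagger$ maps $\cY_{i,j}$ into $\cY_{i+1,j}$. For a tails operator, $K_\cW^\dagger$ similarly maps $\cY_{i,j}$ into $\cY_{i,j+1}$.

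No nonzero proper subspace of $\cW$ is invariant under all the $K_\cW^\dagger$, since its orthogonal complement in $\cW$ would be a smaller nonzero enclosure. So we can gain a dimension at each step, and we reach $\cY_{i',j'}=\cW$ within $\dim\cW-\rank T_\cW$ steps. Sum over an orthonormal basis of $\cW$ and use $\tr\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $E_\cW=0$ for every minimal enclosure $\cW$, then $E$ annihilates $\cV$, and $f\equiv0$ by Lemma~\ref{lem:structure}(a). Since $f$ is nonconstant, some minimal enclosure $\cW$ has $E_\cW\ne0$. Likewise some minimal enclosure $\cW'$ has $(I-E)_{\cW'}\ne0$.

For $p\in(0,1)$, the operator $F=(\Phi_p^\infty)^*(E)$ is a positive semidefinite fixed point of $\Phi_p^*$, and $f(p)=\tr(F\rho_0)$. Let $\tau$ be an invariant state supported on $\cW$. Then $\tr F\ge\tr(F\tau)=\tr(E\tau)$. Combine Lemmas~\ref{lem:reach} and~\ref{lem:inside}, and repeat the argument for $I-E$ and~$\cW'$. We obtain $c>0$ such that, throughout $(0,1)$,
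\[
f(p)\ge c\,p^{i+i'}q^{j+j'},\qquad 1-f(p)\ge c\,p^{i+i''}q^{j+j''} .
\]
Here $i,j$ come from Lemma~\ref{lem:reach}, while $i',j'$ and $i'',j''$ come from the two uses of Lemma~\ref{lem:inside}. Together with Lemma~\ref{lem:rational}, this shows that $f$ is admissible with $n\le d^2-1$.

At each endpoint at most one of $f$ and $1-f$ vanishes, so $i$ and $j$ are counted only once:
\[
\nu\ \le\ (d-\dim\cV+\ell-1)+e,\qquad\text{where } e=i'+j'+i''+j''.
\]
It suffices to show that $e+\ell-1\le\dim\cV$. By the Jordan--H\"older theorem, every chain of enclosures in $\cV$ refines to one with $\ell$ steps.

Suppose that $\cW=\cW'$. Since $\rank E_\cW+\rank(I-E)_\cW\ge\dim\cW$, we have $e\le\dim\cW$. Refining the chain $\{0\}\subset\cW\subseteq\cV$ gives $\dim\cW+\ell-1\le\dim\cV$, as required.

Suppose instead that $\cW\ne\cW'$. Then $\cW\cap\cW'=\{0\}$ and $e\le\dim\cW+\dim\cW'-2$. In the chain $\{0\}\subset\cW\subset\cW+\cW'\subseteq\cV$, minimality prevents the first two steps from being refined. Hence $\dim\cW+\dim\cW'+\ell-2\le\dim\cV$, which again suffices. In both cases $\nu\le d$.
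\end{proof}

\begin{thebibliography}{MLNW22}

\bibitem[AD11]{AD11}
S.~Aaronson and A.~Drucker.
Advice coins for classical and quantum computation.
In \emph{Proc.\ ICALP}, 2011. Full version: arXiv:1101.5355.

\bibitem[BN12]{BN12}
B.~Baumgartner and H.~Narnhofer.
The structures of state space concerning quantum dynamical semigroups.
\emph{Rev.\ Math.\ Phys.}, 24, 2012.

\bibitem[CP16]{CP16}
R.~Carbone and Y.~Pautrat.
Irreducible decompositions and stationary states of quantum channels.
\emph{Rep.\ Math.\ Phys.}, 77, 2016.

\bibitem[CW26]{CW26}
Z.~Chen and J.~Wu.
On the simulation cost of quantum finite automata.
arXiv:2605.10682, 2026.

\bibitem[DJR15]{DJR15}
H.~Dale, D.~Jennings, and T.~Rudolph.
Provable quantum advantage in randomness processing.
\emph{Nature Communications}, 6, 2015. arXiv:1509.06183.

\bibitem[HC70]{HC70}
M.~Hellman and T.~Cover.
Learning with finite memory.
\emph{Ann.\ Math.\ Statist.}, 41:765--782, 1970.

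\bibitem[KO17]{KO17}
G.~Kindler and R.~O'Donnell.
Quantum automata cannot detect biased coins, even in the limit.
In \emph{Proc.\ ICALP}, article 15, 2017. arXiv:1610.03543.

\bibitem[LLK26]{LLK26}
P.~H. Lee, P.-Y. Lee, and B.~Kjos-Hanssen.
Quantum \v{C}ern\'y complexity of binary words.
arXiv:2609.40154, 2026.

\bibitem[MLNW22]{MLNW22}
G.~Morina, K.~{\L}atuszy\'nski, P.~Nayar, and A.~Wendland.
From the Bernoulli factory to a dice enterprise via perfect sampling of Markov chains.
\emph{Ann.\ Appl.\ Probab.}, 32, 2022. arXiv:1912.09229.

\bibitem[MP05]{MP05}
E.~Mossel and Y.~Peres.
New coins from old: computing with unknown bias.
\emph{Combinatorica}, 25:707--724, 2005.

\bibitem[New64]{New64}
D.~J. Newman.
Rational approximation to $|x|$.
\emph{Michigan Math.\ J.}, 11:11--14, 1964.

\bibitem[Num78]{Num78}
E.~Nummelin.
A splitting technique for Harris recurrent Markov chains.
\emph{Z.\ Wahrsch.\ Verw.\ Gebiete}, 43:309--318, 1978.

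\bibitem[Sze75]{Sze75}
G.~Szeg\H{o}.
\emph{Orthogonal Polynomials}.
American Mathematical Society, 4th edition, 1975.

\bibitem[Wol12]{Wol12}
M.~Wolf.
Quantum channels \& operations: guided tour.
Lecture notes, 2012.

\end{thebibliography}
\end{document}
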